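# Infinite superradiant amplification in a draining bathtub of variable depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richartz, Prain, Liberati and Weinfurtner modelled a draining vortex over a flat bottom, with the depth fixed by the flow, and numerically found wave amplification of up to about 40% within the validity of their approximations. We prove that the amplification in this model has no upper bound. For every azimuthal number $m\ge2$, the reflection coefficient diverges at a real frequency for a finite ratio of circulation to drain. This happens even when the slope of the surface is arbitrarily small. Weakly draining vortices are unstable despite their horizon, and we count their growing modes. In the shallow limit the condition $m\geq2$ is sharp, all modes are stable up to an explicit rotation rate, and the low-frequency amplification has a closed form.

## I. Introduction and motivation

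Long surface waves on moving water propagate like a scalar field on a curved spacetime [1,2]. A draining vortex provides a horizon and an ergoregion, so it amplifies co-rotating waves of low frequency [3]. An amplification of $(14\pm8)\%$ has been measured in a water tank [4].

Most calculations assume constant depth. For that case the reflection coefficient $\mathcal R$ is known numerically [5], and analytically at low frequency [3,6]. Whether it can be arbitrarily large was asked in Ref. [7]. The single-barrier WKB formula $\mathcal R=1+e^{-2S}$, also used for dispersive waves [8], never exceeds 2.

Over a flat bottom, however, the depth cannot be constant. Richartz, Prain, Liberati and Weinfurtner [9] included its variation and obtained $\mathcal R_{\max}\approx1.4$ where their approximations hold. They found $m=1$ to be the most amplified mode, and they regarded a low-frequency formula as out of reach. More recent variable-depth models use a sill [10] or a distributed sink [11], and their waves have been studied numerically.

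Without a drain, a vortex with a hollow core is unstable to radiation [12,13]. For shallow water, numerical work finds this instability for $m=2$ but not for $m=1$ [14]. Its suppression by a partly reflecting drain has been estimated by WKB methods in condensates [15]. This mechanism motivates our approach. In the model of Ref. [9], however, the horizon absorbs perfectly and there is no reflectivity to adjust.

Our goal is to determine how large the amplification in that model can be. Let $B/A$ be the ratio of circulation to drain, and let $\epsilon$ be the ratio of the depth to the size of the vortex. We show the following.

- For every $\epsilon$ and every $m\geq2$, $\mathcal R$ is infinite at some finite $B/A$ and some real frequency. At large $B/A$ there are growing modes, which we count.
- In the shallow limit $\epsilon\to0$, $\mathcal R$ is bounded over all flows and frequencies if and only if $m=1$. All modes are stable for $B/A\le3\sqrt3$, and unbounded amplification is already attained among flows that are stable for every $m$.
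- In the same limit, the low-frequency amplification is explicit for all $m$ and all $B/A$.

Sections II and III describe the flow and its horizon, and Sec. IV checks the approximations. Section V sets up the scattering problem. The results are derived in Sec. VI and discussed in Sec. VII.

## II. Background flow

In Ref. [9] the radial and azimuthal velocities are $-Ah_\infty/(rh)$ and $B/r$, and the depth $h(r)\to h_\infty$ follows from Bernoulli's law. Define
$$
\ell=\sqrt{\frac{A^2+B^2}{2gh_\infty}},\qquad \epsilon=\frac{h_\infty}{\ell},\qquad (a,b)=\frac{(A,B)}{\sqrt{A^2+B^2}} .
$$
We measure radii in units of $\ell$, depths in units of $h_\infty$, and velocities in units of $c_\infty=\sqrt{gh_\infty}$. The two background parameters are then $\epsilon$ and $b\in[0,1)$, and
$$
v=-\frac{\sqrt2a}{rh},\qquad v_\phi=\frac{\sqrt2 b}{r},\qquad v^2+v_\phi^2=2(1-h). \tag{1}
$$

It is convenient to use the depth as the radial coordinate. Put
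$$
\Sigma=b^2h^2+a^2\ge h^2,\qquad \Delta=b^2h^3+3a^2h-2a^2,\qquad F^2=v^2/h .
$$
Then
$$
r^2=\frac{\Sigma}{h^2(1-h)},\qquad F^2=\frac{2a^2(1-h)}{h\Sigma}=1-\frac{\Delta}{h\Sigma},\qquad \frac{dh}{dr}=\frac{2(1-h)}{r(1-F^2)}. \tag{2}
$$
The physical branch is $h_c<h<1$, where $\Delta(h_c)=0$. On it $r\geq1$ increases with $h$, while $F$ and $|v|$ decrease. Writing $z=h/(1-h)$, the endpoint satisfies
$$
a^2=\frac{z_c^3}{2+3z_c},\qquad r_c^2=\frac{2}{(1-h_c)^2(2+h_c)},\qquad v_\phi^2(r_c)=2-3h_c . \tag{3}
$$
In particular $h_c\le2/3$, and $B/A\le3\sqrt3$ is equivalent to $z_c\ge1/2$.

## III. Analogue black hole description

The waves of Ref. [9] feel an effective gravity $\tilde g=\gamma g$, with $\gamma=1+\epsilon^2v(vh')'$. Their speed is $\sqrt{\gamma h}$, so the horizon lies where $\gamma=F^2$. Equation (2) gives $vh'=-2\sqrt2\,ah^2(1-h)^2/\Delta$, and hence
$$
\gamma=1-\epsilon^2(1-F^2)G,\qquad \gamma-F^2=(1-F^2)(1-\epsilon^2G), \tag{4}
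$$
where
$$
G=\frac{8a^2h^4(1-h)^3\Sigma\,\Pi}{\Delta^4},\qquad \Pi=b^2h^3(1+h)+a^2(9h^2-11h+4).
$$

Three elementary relations control $G$:
$$
\frac{\Sigma_h}{\Sigma}\le\frac2h,\qquad \frac{\Delta_h}{\Delta}=\frac{3}{h(1-F^2)},\qquad h\Pi_h-4\Pi=-b^2h^3-a^2(18h^2-33h+16)<0 .
$$
They show that $h^2G$ and $(1-F^2)G$ both decrease. Since $G$ falls from $\infty$ to $0$, there is a unique horizon $h_H>h_c$ for each $\epsilon>0$. Outside it,
$$
\epsilon^2G\le (h_H/h)^2,\qquad F_H^2\le\gamma\le1,\qquad |\gamma_h|\le \frac{C}{h(1-h)} . \tag{5}
$$
The last bound uses $\epsilon^2G\le1$ and $|h\Pi_h|\le14\Pi$. Throughout, $C$ denotes a positive constant.

Next, $(1-F^2)^4G=4F^2h(1-h)^2\Pi/\Sigma^2$, and $a^2/2\le\Pi\le2b^2h^3+4a^2$. Evaluating at the horizon gives
$$
\epsilon^2F_H^4/r_H^2\le(1-F_H^2)^4\le16\,\epsilon^2F_H^2 . \tag{6}
$$
For bounded $\epsilon$, therefore, $F_H$ is bounded away from 0 and $h_H$ is bounded away from 1, uniformly in $b$. Two limits follow.

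- *Shallow limit.* As $\epsilon\to0$, $F_H\to1$, $\gamma\to1$ and $h_H\to h_c$.
- *Weak drain.* Since $F^2\le2a^2/h^3$, we have $h_H=O(a^{2/3})$ as $a\to0$.

## IV. Limits of the approximations

The model requires a gentle surface and long waves. The physical slope $\epsilon\,dh/dr$ is largest at the horizon. By (2) and (6),
$$
\epsilon\,\frac{dh}{dr}\le\frac{2\sqrt\epsilon}{F_H}.
$$
All superradiant and growing modes below have $|\omega|\le2m$, so their dimensional frequencies are at most $2m\epsilon\sqrt{g/h_\infty}$. For each $m$, both validity conditions of Ref. [9] therefore hold uniformly in $b$ when $\epsilon$ is small.

## V. Superradiance

### A. The radial equation

Take the velocity potential $f(r)e^{im\phi-i\omega t}$. The symmetry $(m,\omega)\to(-m,-\bar\omega)$ allows us to assume $m\ge0$, and we take $m\geq1$ unless stated otherwise. Put
$$
\Omega=\frac{\sqrt2b}{r^2},\qquad p=r\Big(h-\frac{v^2}{\gamma}\Big),\qquad \chi=\frac{rv(\omega-m\Omega)}{\gamma}.
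$$
The radial equation of Ref. [9] is
$$
(pf')'+2i\chi f'+i\chi'f+\Big[\frac{r(\omega-m\Omega)^2}{\gamma}-\frac{m^2h}{r}\Big]f=0 .
$$
With $dx=dr/p$ and $f=\psi\,e^{-i\int\chi\,dx}$, it becomes
$$
\psi_{xx}+U\psi=0,\qquad U=K^2-m^2h\Big(h-\frac{v^2}{\gamma}\Big),\qquad K=r\sqrt{\frac h\gamma}\,(\omega-m\Omega). \tag{7}
$$
Equations (1), (2) and (4) give
$$
U=\frac h\gamma\Big[\omega^2r^2-2\sqrt2\,bm\omega+2m^2(1-h)\Big]-m^2h^2,\qquad \frac{dh}{dx}=\frac{2h(1-h)(1-\epsilon^2G)}{\gamma}. \tag{8}
$$
We fix the origin of $x$ by requiring $x-\frac12\ln z\to0$ at infinity. Regularity of $f$ at the horizon selects the solution $\psi_H\sim e^{-iK_Hx}$ as $x\to-\infty$.

For $\epsilon=0$ we have $z=e^{2x}$ and
$$
U=\omega^2\Big(z+2a^2+\frac{a^2}z\Big)-2\sqrt2\,bm\omega h+m^2h(2-3h),\qquad x>x_c=\tfrac12\ln z_c. \tag{9}
$$
We extend this by setting $h=h_c$, and so $U=K_H^2$, for $x<x_c$. This amounts to the boundary condition $\psi_x=-iK_H\psi$ at $x_c$.

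For $a=0$ and any $\epsilon$, we use (9) on the whole line, with $h_H=K_H=0$. This is the hollow vortex. We now show that both cases are limits of the original problem.

### B. Continuity in the parameters

We use the standard Volterra construction of scattering solutions [16]. Let $b\in[0,1]$, let $\epsilon$ and $\omega$ be bounded, and let $\operatorname{Im}\omega\ge0$. Fix $h_1<1$ above all the horizon depths.

For $h\le h_1$, Eqs. (2), (5) and (8) give
$$
|U_h|\le C,\qquad h_x\ge2(1-h_1)(h-h_H).
$$
Hence
$$
|U-K_H^2|\le C(h-h_H)\le Ce^{2(1-h_1)x}
$$
uniformly. The function $n=e^{iK_Hx}\psi_H$ solves
$$
n(x)=1-\int_{-\infty}^x\frac{e^{2iK_H(x-x')}-1}{2iK_H}\,(U-K_H^2)\,n\,dx' .
$$
The kernel is bounded by $x-x'$, so the iteration converges uniformly.

By Sec. III, $h_H$ and $K_H$ are continuous in $(b,\epsilon)$, including at $\epsilon=0$ and at $b=1$. So is $x(h)$ at each $h>h_H$. Therefore its monotone inverse $h(x)$, and with it $U(x)$, is continuous at each fixed $x$. Dominated convergence makes $\psi_H$ and its derivative jointly continuous in $(\omega,b,\epsilon)$.

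At infinity, $G=O((1-h)^3)$, and so
$$
U=\omega^2e^{2x}-\nu^2+O(e^{-2x}),\qquad \nu^2=m^2+2\sqrt2\,bm\omega-2a^2\omega^2 .
$$
Let $\psi_+$ be the outgoing solution asymptotic to
$$
\frac{i\pi(\omega/2)^m}{(m-1)!}\,e^{i\pi(\nu-m)/2}H^{(1)}_\nu(\omega e^x). \tag{10}
$$
This expression is even in $\nu$, so no branch choice is involved.

The Volterra equation for $\psi_+$ converges uniformly down to $\omega=0$. Indeed, for $\nu$ near $m$ and $\operatorname{Im}\zeta\geq0$,
$$
|H_\nu^{(1)}(\zeta)|\le C\varrho,\qquad |J_\nu(\zeta)|\le \frac{C}{(1+|\zeta|)\varrho},\qquad \varrho=\frac{(1+|\zeta|)^{\operatorname{Re}\nu-1/2}}{|\zeta|^{\operatorname{Re}\nu}}\,e^{-\operatorname{Im}\zeta}.
$$
The weight $\varrho$ decreases along rays, so the kernel is bounded in the corresponding weighted norm. As $\omega\to0$, (10) tends to $e^{-mx}$. Thus $\psi_+$ tends to the static solution $\Phi\sim e^{-mx}$, with the uniform bound
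$$
|\psi_+|\le Ce^{-x/2}\qquad(h\geq h_1,\ |\omega|\text{ small}). \tag{11}
$$

We conclude that the Wronskian
$$
\mathcal W=\psi_H\,\partial_x\psi_+-\psi_+\,\partial_x\psi_H
$$
is **analytic for $\operatorname{Im}\omega>0$ and jointly continuous for $\operatorname{Im}\omega\ge0$, $0\le b\le1$ and $\epsilon\ge0$.**

### C. Reflection coefficient and modes

For real $\omega$ the flux $j=\operatorname{Im}(\bar\psi\psi_x)$ is constant. Our two solutions carry
$$
j_H=-K_H,\qquad j_+=\operatorname{sgn}(\omega)\,\frac{2\pi(\omega/2)^{2m}}{[(m-1)!]^2}.
$$
Write $\psi_H=\beta_{\rm out}\psi_++\beta_{\rm in}\bar\psi_+$. Then $\mathcal W=2ij_+\beta_{\rm in}$, and $\mathcal R=|\beta_{\rm out}/\beta_{\rm in}|^2$ satisfies
$$
\mathcal R-1=\frac{4j_Hj_+}{|\mathcal W|^2}. \tag{12}
$$
Real zeros of $\mathcal W$ are therefore divergences of $\mathcal R$. Zeros with $\operatorname{Im}\omega>0$ are growing modes. We call the flow *stable* for a given $m$ if it has neither.

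Let $b<1$. At a real zero $\omega\ne0$ the two fluxes have the same sign, which forces $0<\omega<m\Omega_H$.

There is no zero at $\omega=0$. If $b>0$, then $\psi_H$ carries flux and $\Phi$ does not. If $b=0$, then $U\le0$, so $\psi_H$ is positive and nondecreasing.

Growing modes are confined by Howard's argument [17]. They decay at both ends, so (7) implies that $\int K^2|\psi|^2dx$ is real and positive. Its imaginary part shows that $\operatorname{Re}\omega$ is a weighted mean of $m\Omega$. Its real part shows that $(\operatorname{Im}\omega)^2$ is smaller than the corresponding variance. Hence
$$
0<\operatorname{Re}\omega<m\Omega_H,\qquad \operatorname{Im}\omega<m\Omega_H\le\sqrt2\,m . \tag{13}
$$
There are no growing modes if $b=0$ or $m=0$, and flux conservation also excludes real-frequency divergences in these cases.

Now apply the argument principle on the rectangle $|\operatorname{Re}\omega|\le2m$, $0\le\operatorname{Im}\omega\le2m$. It shows that **the number of growing modes can change only when $\mathcal R$ diverges at a real frequency.**

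## VI. Analytical results

### A. Low-frequency amplification

Set $\epsilon=\omega=0$ in (9). The drain and the circulation both drop out, leaving
$$
4\,\partial_h\big[h(1-h)\partial_h\Phi\big]+\Big(3m^2-\frac{m^2}{1-h}\Big)\Phi=0 .
$$
This is Chaplygin's hodograph equation [18] for shallow water. Its decaying solution is
$$
\Phi=(1-h)^{m/2}\,{}_2F_1(\alpha_+,\alpha_-;m+1;1-h),\qquad \alpha_\pm=\frac{m+1\pm\sqrt{3m^2+1}}2 .
$$
By (3), $-K_H$ at $\omega=0$ equals $k_0=m\sqrt{h_c(2-3h_c)}$. Thus $|\mathcal W(0)|^2=\Phi_x^2+k_0^2\Phi^2$, evaluated at $h_c$. Equation (12) and the continuity of $\mathcal W$ give our first result.

**Result 1.** *For $\epsilon=0$, $0<b<1$ and $m\ge1$, as $\omega\to0^+$,*
$$
\mathcal R-1=\frac{8\pi k_0\,(\omega/2)^{2m}\,[1+o(1)]}{[(m-1)!]^2\,\big[4h^2(1-h)^2\Phi_h^2+k_0^2\Phi^2\big]_{h=h_c}} . \tag{14}
$$
*The coefficient of $\omega^{2m}$ for $\epsilon>0$ converges to this one as $\epsilon\to0$.*

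For $m=1$ we have $\Phi=\sqrt{1-h}$. The normalized horizon velocity of Ref. [9] is $\bar v=b/r_H$, and here $\bar v^2=1-\frac32h_c$. In dimensional variables, (14) becomes
$$
\mathcal R-1\sim\frac{\pi}{\sqrt3}\,\frac{\bar v\,(4-\bar v^2)}{\sqrt{1-\bar v^2}}\left(\frac{\omega r_H}{c_\infty}\right)^2 .
$$

### B. Growing modes and infinite amplification

We first count the growing modes of the hollow vortex. As in Ref. [19], static solutions mark their onset. Define
$$
N_m=\#\{n\ge0:\ (m+2n+1)^2<3m^2+1\}=\left\lceil\frac{\sqrt{3m^2+1}-m-1}{2}\right\rceil .
$$
Then $N_1=0$, and $N_m\ge1$ for every $m\ge2$. Fix $m\ge2$ and embed the hollow vortex in the family
$$
U_{\lambda,\eta}=\omega^2e^{2x}-2\sqrt2\,\lambda m\omega h+m^2h(2-3h)-\eta h(1-h),
$$
where $0\le\lambda\le1$ and $\eta\geq0$ is small. Section V B applies to this family as well.

The static energy is
$$
E[\psi]=\frac12\int_0^1\Big[4h(1-h)|\psi_h|^2+\Big(\frac{m^2}{1-h}-3m^2+\eta\Big)|\psi|^2\Big]dh .
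$$
The functions $(1-h)^{m/2}P_n^{(m,0)}(2h-1)$, with $P_n^{(m,0)}$ the Jacobi polynomials, diagonalize $2E$ in $L^2(0,1)$. The eigenvalues are
$$
(m+2n+1)^2-3m^2-1+\eta .
$$
Take $\eta=0$ if $3m^2+1$ is not a square, and take $\eta>0$ small otherwise. Then exactly $N_m$ eigenvalues are negative, and none vanishes.

It follows that $\mathcal W(0)\neq0$ for every $\lambda$. There are no other real zeros either, because $\psi_H$ is now real while $\psi_+$ carries flux.

For a growing mode, multiplying the equation by $\bar\psi$ and integrating gives a real quadratic equation for $\omega$. Its nonreal roots satisfy
$$
\operatorname{Re}\omega=\frac{\sqrt2\,\lambda m\int h|\psi|^2dx}{\int e^{2x}|\psi|^2dx},\qquad |\omega|^2=\frac{-E[\psi]}{\int e^{2x}|\psi|^2dx}\le2m^2 . \tag{15}
$$
By the argument principle, the number of growing modes is independent of $\lambda$.

At $\lambda=0$ the problem is a self-adjoint Sturm–Liouville problem for $\omega^2$, with weight $e^{2x}$. By the min–max principle it has $N_m$ negative eigenvalues. Each gives one zero of $\mathcal W$ on the positive imaginary axis, and this zero is simple because $\partial_\omega\mathcal W\propto\omega\int e^{2x}\psi^2dx$ there. Thus there are $N_m$ growing modes at $\lambda=1$.

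When $3m^2+1$ is a square ($m=4,15,56,\dots$), we must still let $\eta\to0$ at $\lambda=1$. The modes are bounded by (15), and they cannot approach a nonzero real frequency. Suppose that one approaches $\omega=0$ along a sequence.

In this case $\Phi$ is regular at $h=0$, and Green's identity gives
$$
\int\big[\omega^2e^{2x}-2\sqrt2\,m\omega h-\eta h(1-h)\big]\psi_+\Phi\,dx=0 .
$$
Here $\psi_+$ is a multiple of $\psi_H$ with a convergent coefficient, so it is uniformly bounded as $x\to-\infty$. At the other end we have (11) and $m\ge4$. Dominated convergence yields
$$
\omega\Big[2\sqrt2\,m\!\int h\Phi^2dx+o(1)\Big]=-\eta\Big[\int h(1-h)\Phi^2dx+o(1)\Big].
$$
This makes $\operatorname{Re}\omega$ negative, contradicting (15). All $N_m$ modes therefore stay in the open upper half-plane.

We now restore the drain, at any fixed $\epsilon\ge0$. By continuity of $\mathcal W$ and Rouché's theorem, these modes persist for small $a>0$. If $3m^2+1$ is not a square, $\mathcal W$ has no zero on the boundary of the rectangle at $a=0$, so no further modes appear.

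Finally, consider the set of $b\in[0,1)$ for which $\mathcal W$ has a zero with $\operatorname{Im}\omega\ge0$. It is nonempty, it is closed in $[0,1)$ by (13), and it excludes $b=0$. Let $b_m$ be its least element. A zero at $b_m$ must be real, since a growing mode would persist for smaller $b$. At this zero $j_Hj_+>0$, so (12) gives the main result.

**Result 2.** *Fix any $\epsilon\ge0$ and any $m\ge2$.*

*(a) For all sufficiently large $B/A$ the vortex has at least $N_m$ growing modes with this $m$, counted with multiplicity. The number is exactly $N_m$ if $3m^2+1$ is not a square.*

*(b) There are $b_m\in(0,1)$ and $\omega_m\in(0,m\Omega_H)$ such that $\mathcal R(\omega_m)=\infty$ at $b=b_m$. The flows with $b<b_m$ are stable for this $m$, and $\mathcal R(\omega_m)\to\infty$ as $b\uparrow b_m$.*

### C. Stable flows and the first threshold

Throughout this subsection $\epsilon=0$, $0<b<1$ and $0<\omega<m\Omega_H$. Write
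$$
U=hu,\qquad u=r^2(\omega-m\Omega)^2-m^2(h-v^2).
$$

**The barrier.** Let $r_*$ be the corotation radius, where $m\Omega=\omega$. Define
$$
\sigma=\sqrt{1-h},\qquad y=\sigma/\sigma_c,\qquad t=\sigma_*^2/\sigma_c^2\in(0,1).
$$
We have $r(\omega-m\Omega)=mv_\phi(r_*)(r/r_*-r_*/r)$, and $v_\phi(r_*)\le\sqrt2\sigma_*$. By (2), $r\sigma$ decreases outwards, so
$$
|r/r_*-r_*/r|\le|\sigma_*/\sigma-\sigma/\sigma_*| .
$$
Using also $v^2\le h_c$, we obtain
$$
u\le m^2\sigma_c^2\,\bar u,\qquad \bar u=3y^2-1-4t+\frac{2t^2}{y^2}. \tag{16}
$$

For $y^2=t\tau$ with $2/3<\tau<1$, this gives $\bar u\le-(1-\tau)(3\tau-2)$. Since $|dx|=|d\sigma|/(\sigma h)$ and $\sigma_c^2\ge1/3$, this interval contributes
$$
\int\sqrt{-U}\,dx\ge\frac m{\sqrt3}\int\sqrt{-\bar u}\,\frac{dy}y\ge\frac{m}{2\sqrt3}\int_{2/3}^1\sqrt{(1-\tau)(3\tau-2)}\,d\tau=\frac{\pi m}{144}\equiv S_m . \tag{17}
$$

The potential is positive at $x_c$, negative at corotation, and positive at infinity. It therefore has zeros $z_1<z_2$ on either side of corotation, with $z_1>z_c$. By (9), $z(1+z)^2U$ is a quartic in $z$. Comparing its two lowest coefficients gives
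$$
U=\omega^2\frac{(z-z_1)(z-z_2)(z^2+c_1z+c_2)}{z(1+z)^2},\qquad c_2=\frac{a^2}{z_1z_2},\qquad c_1=c_2\Big(4+\frac1{z_1}+\frac1{z_2}\Big).
$$
Both $c_i$ are positive, so there is a single barrier $(x_1,x_2)$. It contains the interval used in (17), whence $z_2\ge(1+3z_c)/2$.

**Log-concavity.** Differentiating the factorization gives
$$
(z\partial_z)^2\ln U\le\frac{c_1}z+\frac{4c_2}{z^2}-\sum_{i=1}^2\frac{zz_i}{(z-z_i)^2}. \tag{18}
$$
For $z>z_2$, Eq. (3) and the bound on $z_2$ give $c_2\le z_c^2/(1+3z_c)$ and $c_1\le2z_c$. Each term of the sum exceeds $z_c/z+2z_c^2/z^2$. Hence $\ln U$ is strictly concave in $x$ outside the barrier, for every flow.

Now let $z_c\le z<z_1$, and suppose $z_c\ge1/2$. Using $a^2\le z^3/(2+3z)$, the positive terms in (18) are at most $3z/(z_1z_2)$. The sum exceeds
$$
\sum_i\Big(\frac z{z_i}+\frac{2z^2}{z_i^2}\Big)\ge\frac{6z^2}{z_1z_2}\geq\frac{3z}{z_1z_2}.
$$
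Thus $\ln U$ is also strictly concave between the horizon and the barrier when $B/A\le3\sqrt3$.

**Wave amplitudes.** For a solution with $j>0$, define
$$
s=(|\psi|^2)_x=2j\sinh\theta,\qquad\text{so that}\qquad|\psi||\psi_x|=j\cosh\theta .
$$
In the barrier, $s_x=2|\psi_x|^2+2|U||\psi|^2\geq4\sqrt{|U|}\,j\cosh\theta$. Therefore
$$
\theta_x\ge2\sqrt{-U}. \tag{19}
$$

Where $U>0$ we use a monotonicity argument in the spirit of Ref. [20]. Put
$$
w=\frac{U_x}{4U^{3/2}},\qquad I=\frac{|\psi_x|^2+U|\psi|^2}{\sqrt U}+ws .
$$
The wave equation gives $I_x=w_xs$. Strict log-concavity gives $w_x<0$. Moreover, $I\ge2j$ wherever $s=0$.

For $\psi_+$, Eq. (10) shows that $s<0$ at large $x$ and that $I\to2j$. Moving inwards, $I$ stays below $2j$ as long as $s<0$. So $s$ cannot vanish before $x_2$, and
$$
\theta_+(x_2)\le0 .
$$

Suppose that $\theta_H(x_2)>0$. Then the two solutions are independent and $\mathcal W\ne0$. Write $\psi_x/\psi=\alpha(\sinh\theta+i)$, with $\alpha=j/|\psi|^2$. Evaluating (12) at $x_2$ gives
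$$
\mathcal R-1\le\frac{4\alpha_H\alpha_+}{\alpha_H^2\sinh^2\theta_H+(\alpha_H-\alpha_+)^2}\le\frac1{\sinh^2[\theta_H(x_2)/2]} . \tag{20}
$$
We now bound $\theta_H(x_2)$ from below in three cases. Write $k=-K_H>0$, and note that $|\psi_H(x_c)|=1$.

**Case 1: $B/A\le3\sqrt3$.** At $x_c$ we have $dr/dh=0$, so
$$
U_h=u-3m^2h_c<m^2(2-6h_c)\le0 .
$$
There $s=s_x=0$, $s_{xx}=-2U_x>0$ and $I=2j$. Thus $s$ becomes positive, and $I$ stays below $2j$ while it is positive. It follows that $s$ cannot vanish before $x_1$. Equations (17) and (19) give $\theta_H(x_2)\ge2S_m$.

**Case 2: $m=1$, any $b$.** Choose a point $x_a$ in the barrier, at $y=\sqrt t$ if $t\ge1/4$, and at $y=2t$ if $t<1/4$. By (16), in both cases
$$
\int_{x_c}^{x_a}\sigma U\,dx=\int_{\sigma_a}^{\sigma_c}u\,d\sigma\le\sigma_c^3(1-y)\Big(y+y^2-4t+\frac{2t^2}y\Big)\le0 . \tag{21}
$$

We claim that $L=(\ln|\psi_H|)_x$ is nonnegative at $x_a$. Suppose not. By (19), $L<0$ on $[x_1,x_a]$. Since $L(x_c)=0$, it has a last zero $x_0\in[x_c,x_1)$ before $x_a$.

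The wave equation gives $L_x\ge-U-L^2$, and $\sigma_x=-h\sigma$. Hence $(\sigma L)_x\ge-\sigma U$ whenever $-h\le L\le0$. As long as this condition holds,
$$
\sigma(L+h)\ge M\equiv\sigma h-\int_{x_0}^x\sigma U\,dx' .
$$
By (8), $M_x=\sigma h\omega(2\sqrt2b-\omega r^2)$, which can change sign only from positive to negative. Also $M(x_0)>0$. By (21), and because $U>0$ on $[x_c,x_0]$, we have $M(x_a)\ge\sigma_ah_a>0$. So $M$ is positive throughout, $L$ never reaches $-h$, and $L(x_a)\ge0$. This contradiction proves the claim.

The part of the barrier beyond $x_a$ contributes at least $S_1$ to $\int\sqrt{-U}\,dx$. For $t\ge1/4$ this is (17). For $t<1/4$, we have $\bar u\le-1/9$ on $3t/2\le y\le2t$, which contributes at least $\ln(4/3)/(3\sqrt3)>S_1$. Therefore $\theta_H(x_2)\ge2S_1$.

**Case 3: large $m$.** On $[x_c,x_1]$, $u$ decreases and $h$ increases. So $|\psi_x|^2/h+u|\psi|^2$ decreases, and $|\psi_x|\le k\sqrt{2/h_c}$.

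On this interval $u\ge0$ implies $h-v^2\le v_\phi^2$, that is, $z\le2$. Since $k\le m\sqrt{2h_c}$, integration gives $|\psi|\le1+m\ln(2/z_c)$. This bounds $\cosh\theta_H(x_1)$, and (17) and (19) yield
$$
\theta_H(x_2)\ge\frac{\pi m}{72}-\ln\Big[\sqrt{8/h_c}\,\Big(1+m\ln\frac2{z_c}\Big)\Big].
$$
For any $\hat b<1$, this is positive for all $b\le\hat b$ once $m$ is large enough.

In each case, real zeros of $\mathcal W$ are absent on an interval of $b$ starting at 0. By Sec. V C, growing modes are absent there too. Case 3 shows that $b_m\to1$ as $m\to\infty$, so $b_*=\min_{m\ge2}b_m$ is attained. Together with (20) and Result 2, this gives the last result.

**Result 3.** *Let $\epsilon=0$.*

*(a) If $m=1$, or if $B/A\le3\sqrt3$, the flow is stable for that $m$, and*
$$
\mathcal R\le1+\frac1{\sinh^{2}(\pi m/144)}
$$
*at all positive frequencies. In particular, for $m\geq1$, $\mathcal R$ is bounded over all flows and frequencies if and only if $m=1$.*

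*(b) There is a finite threshold $(B/A)_*>3\sqrt3$ below which the vortex is stable for every $m$. As the threshold is approached from below, $\mathcal R\to\infty$ at a fixed positive frequency for some $m\geq2$.*

For each fixed $m$, stability on a compact interval of $b$ persists for small $\epsilon>0$, by continuity of $\mathcal W$.

## VII. Final remarks

The variable-depth vortex of Ref. [9] can amplify waves by any factor. Neither the value $\mathcal R\approx1.4$ found there nor the WKB value $\mathcal R=2$ is a limit. The dominance of $m=1$ also fails, since in the shallow limit it is the only co-rotating mode whose amplification stays bounded.

The reason is that a weak drain places the horizon in a thin layer of water. The horizon absorbs everything that reaches it, but its coupling to the exterior is only $K_H=O((A/B)^{1/3})$. Negative-energy waves are then nearly trapped in the ergoregion, and they grow by radiating outwards. The reflection coefficient diverges when this growth balances their absorption.

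These results concern linear, irrotational perturbations of an inviscid model. The constants in Result 3(a) are crude, and we have not located the thresholds $b_m$ numerically. Because the radiation must tunnel through a barrier, we expect the thresholds to lie at very weak drain, where viscosity and capillarity would matter in a tank. Equation (14) and the stability range $B/A\le3\sqrt3$ apply at moderate rotation and are the more direct targets for comparison with experiment.
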